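\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{vojta}{Vojta's inequality}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Sing}{\mathfrak S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
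\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title{Cumulants in the distribution of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The moments of primes in intervals of length $h$ are governed by the sums $R_k(h)$ of singular series introduced by Montgomery and Soundararajan. We show that the corresponding cumulants are $O(h^{1+\ep})$ for every $k$; earlier estimates give exponents close to $k/2$. We deduce that every cumulant of the number of reduced residues in a short interval is at most $O(h^\ep)$ times the mean, and that for almost all large moduli every cumulant of the number of primes in a residue class is asymptotic to the mean. The key step is an essentially sharp count of non-degenerate zero sums of $k$ fractions. Over the integers our proofs use Vojta's height inequality, a proof of which was recently announced. Over $\F_q[t]$ with $q$ large we prove the analogous bounds without it.
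\end{abstract}
\maketitle

\section{Introduction}

How close to Gaussian is the number of primes in a short interval? According to the Hardy--Littlewood conjectures, the answer depends on averages of the singular series
\[
\Sing(\cD)=\prod_p\Big(1-\frac1p\Big)^{-|\cD|}\Big(1-\frac{\nu_p(\cD)}p\Big),
\]
where $\cD$ is a finite set of integers occupying $\nu_p(\cD)$ classes modulo $p$. Gallagher \cite{Ga} showed that $\Sing$ has mean value $1$, which leads to a Poisson law in intervals of logarithmic length. For longer intervals, Montgomery and Soundararajan \cite{MS} introduced
\[
\Sing_0(\cD)=\sum_{\mathcal J\subseteq\cD}(-1)^{|\cD\setminus\mathcal J|}\Sing(\mathcal J),
\qquad
R_k(h)=\sum_{\substack{1\le d_1,\dots,d_k\le h\\ d_i\text{ distinct}}}\Sing_0(\{d_1,\dots,d_k\}).
\]
Building on work of Montgomery and Vaughan \cite{MV}, they proved that
\[
R_k(h)=\mu_k\big(-h\log h+(2-\gamma-\log2\pi)h\big)^{k/2}+O(h^{k/2-1/(7k)+\ep}),
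\]
where $\mu_k$ is the $k$th moment of a standard Gaussian.

Kuperberg \cite{Ku} took up the question of what lies beyond this main term. For odd $k\ge3$ she conjectured that $R_k(h)$ has order $h^{(k-1)/2}(\log h)^{(k+1)/2}$ (see also \cite{LOS}). She proved that $R_3(h)\ll h(\log h)^5$, and treated $k=3$ and $k=5$ over $\F_q[t]$. De la Bret\`eche then showed that $R_3(h)\sim\frac92h(\log h)^2$ (see \cite[\S1.2]{BK}), and Bloom and Kuperberg \cite{BK} obtained $R_k(h)\ll h^{(k-1)/2}(\log h)^{O(1)}$ for every odd $k$.

The lower-order terms of all the moments are organized by cumulants. Write $[k]=\{1,\dots,k\}$, and define $C_k(h)$ by either of the equivalent identities
\begin{equation}\label{eq:Ck}
\sum_{k\ge0}R_k(h)\frac{z^k}{k!}=\exp\Big(\sum_{k\ge1}C_k(h)\frac{z^k}{k!}\Big),
\qquad
R_k(h)=\sum_{\pi}\prod_{I\in\pi}C_{|I|}(h),
\end{equation}
where $\pi$ runs over the partitions of $[k]$. Thus $C_1=0$, $C_2=R_2$, $C_3=R_3$ and $C_4=R_4-3R_2^2$. A sum of $h$ bounded independent random variables has all of its cumulants $O(h)$, but the results above give no exponent below $(k-1)/2$ for $C_k(h)$. We prove that the exponent $1$ is admissible for every $k$.

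Our results over the integers rest on one deep input. We write $\hgt$ for logarithmic Weil heights, and $N_D=\sum_p\lambda_{D,p}$ for the sum over all primes of the local heights attached to a divisor $D$.

\begin{vojta}
Let $X$ be a smooth, projective, geometrically integral variety over $\Q$. Let $D$ be a reduced normal crossings divisor on $X$, let $A$ be an ample divisor, and let $\delta>0$. Then
\begin{equation}\label{eq:vojta}
\hgt_{K_X+D}(x)\le N_D(x)+\delta\hgt_A(x)+O(1)
\end{equation}
for all $x\in X(\Q)$ outside a proper Zariski closed subset.
\end{vojta}

This is a case of Vojta's Main Conjecture \cite[Conjecture 3.4.3]{Vo}. A proof was announced in 2026 by OpenAI \cite[Theorem A]{OAI}. We know that result through its quotation in \cite[Theorem 2.2]{Cond} and have not checked its proof. A reader who prefers to do so may regard statements \ref{thm:main}--\ref{thm:fractions} as conditional on \eqref{eq:vojta}. Theorem \ref{thm:ff} does not use it. Implied constants may depend on $k$ and $\ep$ throughout, and over the integers they are ineffective.

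\begin{theorem}\label{thm:main}
For all integers $k\ge2$ and $h\ge1$ and all $\ep>0$,
\[
C_k(h)\ll h^{1+\ep}.
\]
\end{theorem}

A partition with $j$ blocks therefore contributes $O(h^{j+\ep})$ to \eqref{eq:Ck}, which becomes an expansion of $R_k(h)$ in descending powers of $h$. Its first term is as follows.

\begin{corollary}\label{cor:Rk}
Let $k\ge4$. Then
\[
R_k(h)=\begin{cases}
\mu_kR_2(h)^{k/2}+O(h^{k/2-1+\ep})&\text{if $k$ is even},\\[2pt]
\binom k3\mu_{k-3}R_3(h)R_2(h)^{(k-3)/2}+O(h^{(k-3)/2+\ep})&\text{if $k$ is odd}.
\end{cases}
\]
\end{corollary}

In both cases the error is smaller than the main term by almost a full power of $h$. Combined with de la Bret\`eche's theorem, the odd case gives the order of magnitude conjectured in \cite{Ku}, with the signed constant that he predicted.

We next give three consequences for counting problems. Write $\kappa_k$ for the $k$th cumulant of a random variable. A Poisson variable has every cumulant equal to its mean, and a Poisson model for the odd moments has been proposed by Gorodetsky (see \cite[\S1.1]{BK}).

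\begin{theorem}\label{thm:reduced}
Let $q,h\ge1$ be integers, let $\theta=\phi(q)/q$, and choose $n$ uniformly modulo $q$. Then, uniformly in $q$,
\[
\kappa_k\big(\#\{1\le d\le h:(n+d,q)=1\}\big)=\theta h\big(1+O(\theta h^\ep)\big).
\]
\end{theorem}

For primes in short intervals we assume the Hardy--Littlewood conjectures with the error term used in \cite{MS}. We take $n$ in a range where $\log n$ is essentially constant.

\begin{theorem}\label{thm:HL}
Let $1\le h\le N^{1/(5k)}$ be an integer. Suppose that for every $\ep>0$,
\[
\sum_{n\le y}\prod_{d\in\cD}\Lambda(n+d)=\Sing(\cD)y+O(N^{1/2+\ep})
\]
uniformly for $y\le2N$ and $\cD\subseteq[h]$ with $|\cD|\le k$. If $n$ is a uniformly random integer in $(N,N+N^{3/4}]$, then
\[
\kappa_k\big(\pi(n+h)-\pi(n)\big)=\frac h{\log N}\Big(1+O\Big(\frac{h^\ep}{\log N}\Big)\Big).
\]
\end{theorem}

In arithmetic progressions no conjecture about primes is needed.

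\begin{theorem}\label{thm:AP}
Fix $A\ge1$ and let $x/(\log x)^A\le Q\le x$. For all but $O_A(Q/(\log x)^A)$ moduli $q\in(Q/2,Q]$, if $a$ is a uniformly random reduced class modulo $q$, then
\[
\kappa_k\big(\pi(x;q,a)\big)=\frac{\li(x)}{\phi(q)}\Big(1+O_A\big((\log x)^{-1+\ep}\big)\Big).
\]
\end{theorem}

The case $k=2$ is a form of the Barban--Davenport--Halberstam theorem, and third moments were studied by Hooley \cite{Ho} and Parry \cite{Pa}. The mean in Theorem \ref{thm:AP} may be any power of $\log x$. A Gaussian limit law for the moments would only show that the $k$th cumulant, for $k\ge3$, is small compared with the mean to the power $k/2$.

As is explained in \cite[\S6]{Ku}, these problems come down to counting sums of fractions. Call a solution of
\begin{equation}\label{eq:fractions}
\frac{a_1}{q_1}+\dots+\frac{a_k}{q_k}\in\Z,\qquad (a_i,q_i)=1,\quad |a_i|\le n,\quad 1\le q_i\le Q,
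\end{equation}
\emph{non-degenerate} if no nonempty proper subsum is an integer.

\begin{theorem}\label{thm:fractions}
For $k\ge2$ and $1\le n\le Q$, there are $O(n^{k-1}Q^{1+\ep})$ non-degenerate solutions of \eqref{eq:fractions}.
\end{theorem}

Fractions with a common prime denominator show that this is sharp up to $Q^\ep$ once $n$ is large in terms of $k$. Bounds of this strength were known for $k=3$ (see \cite{BK}), and for $k=4$, $n=1$ by Heath-Brown's work on Cayley's cubic \cite{HB2}. For large $k$, the bounds of \cite{MV,BK} have $Q$ to a power of about $k/2$.

Finally, define $R_k(q^h)$ and $C_k(q^h)$ as above, using the singular series of $\F_q[t]$ and summing over distinct polynomials of degree less than $h$.

\begin{theorem}\label{thm:ff}
There is a constant $c_k$, depending only on $k$, such that for every prime power $q$ and every $h\ge1$,
\[
|C_k(q^h)|\le(c_kq)^h.
\]
In particular $|C_k(q^h)|\le(q^h)^{1+\ep}$ whenever $q\ge c_k^{1/\ep}$.
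\end{theorem}

The main idea is geometric. A cumulant only involves those zero sums $\alpha_1+\dots+\alpha_k=0$ which are \emph{connected}, in a sense defined below. The point $(\alpha_1/\alpha_i)_i$ then lies on an affine variety, and connectedness implies that no polynomial curve in that variety passes through it. Such a variety has very few points with a given denominator. Hence the denominator of $\alpha_1$ and the numerators of the other $\alpha_i$ almost determine the solution.

Several of our tools are adapted from earlier work. Lemma \ref{lem:finite} is an algebraic form of the rescaling argument of Zalcman and Brody; compare \cite{KY}. Lemma \ref{lem:psef} is a case of logarithmic bend-and-break \cite{KM,MP,CT}, which we prove in the form we need. Silverman \cite{Si} applied Vojta's conjecture to blow-ups, and McKinnon \cite{McK} used the blow-up of a diagonal to show that rational points repel one another. Fibered powers were used to obtain uniformity in \cite{CHM}. Other recent applications of Vojta's inequality appear in \cite{Cond,Torus}.

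Section \ref{sec:cumulants} reduces statements \ref{thm:main}--\ref{thm:HL} to a counting problem, which is solved in Section \ref{sec:fractions}. Section \ref{sec:AP} treats progressions and Section \ref{sec:ff} treats function fields. Section \ref{sec:open} lists some remaining questions.

\section{Cumulants of singular series: Proof of Theorem \ref{thm:main}}\label{sec:cumulants}

We prove a version with weights and an arbitrary set of primes $\cP$. Let $\Sing_\cP$ be the Euler product $\Sing$ restricted to $p\in\cP$. Let $h\ge1$ be real, and let $w:\R\to\R$ be supported in $[0,h]$ with total variation at most $4$. Put $S_0=1$, and define $S_j$ and $F_k$ by
\[
S_j=\int_0^1\sum_{\substack{d_1,\dots,d_j\in\Z\\ d_i\text{ distinct}}}\Sing_\cP(\{d_1,\dots,d_j\})\prod_{i=1}^jw(d_i-\xi)\,d\xi,
\qquad
\sum_{k\ge1}F_k\frac{z^k}{k!}=\log\sum_{j\ge0}S_j\frac{z^j}{j!}.
\]
If $h$ is an integer and $w=1_{(0,h]}$, then $S_j$ is the sum of $\Sing_\cP$ over $j$-tuples of distinct elements of $[h]$.

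\begin{theorem}\label{thm:general}
We have $F_k\ll h^{1+\ep}$, uniformly in $\cP$ and $w$.
\end{theorem}

The exponent $1$ here is optimal for every $k$, since $\cP=\emptyset$ and $w=1_{(0,h]}$ give $F_k=(-1)^{k-1}(k-1)!\,h$. We first deduce the results of the introduction, taking $w=1_{(0,h]}$.

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:Rk}]
Let $\cP$ be the set of all primes. By the definition of $\Sing_0$,
\[
\sum_{\cD\subseteq[h]}\Sing_0(\cD)z^{|\cD|}=\sum_{\mathcal J\subseteq[h]}\Sing(\mathcal J)z^{|\mathcal J|}(1-z)^{h-|\mathcal J|}.
\]
Taking logarithms gives
\begin{equation}\label{eq:CF}
\sum_{k\ge1}C_k(h)\frac{z^k}{k!}=h\log(1-z)+\sum_{j\ge1}\frac{F_j}{j!}\Big(\frac z{1-z}\Big)^j.
\end{equation}
So $C_k(h)$ is a fixed linear combination of $h,F_1,\dots,F_k$, which proves the theorem. For the corollary, note that partitions with a singleton contribute nothing to \eqref{eq:Ck}. Among the others, those with the most blocks consist of pairs if $k$ is even, and of pairs and one triple if $k$ is odd. They give the stated main terms.
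\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:reduced} and \ref{thm:HL}]
The cumulant $\kappa_k$ of a random variable $U$ is a fixed polynomial in its factorial moments $\E\,U(U-1)\cdots(U-j+1)$ with $j\le k$. If we evaluate this polynomial at the values $\theta^jS_j$, where $0<\theta\le1$, we obtain $k!$ times the coefficient of $u^k$ in $\sum_jF_j\theta^j(e^u-1)^j/j!$. By Theorem \ref{thm:general}, this is
\begin{equation}\label{eq:poisson}
\theta S_1+O(\theta^2h^{1+\ep}).
\end{equation}
In Theorem \ref{thm:reduced}, the Chinese remainder theorem shows that the factorial moments are exactly $\theta^jS_j$ with $\cP=\{p:p\mid q\}$.

In Theorem \ref{thm:HL}, let $\cP$ be the set of all primes and let $\theta=1/\log N$. The probability that $n+\cD$ consists of primes is $\Sing(\cD)\theta^{|\cD|}+O(N^{-1/4+\ep})$. The factorial moments are therefore $\theta^jS_j+O(h^jN^{-1/4+\ep})$. Thus $\kappa_k$ differs from \eqref{eq:poisson} by $O(h^kN^{-1/4+\ep})$, which is $O(N^{-1/20+\ep})$.
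\end{proof}

\subsection{Preparing for the proof of Theorem \ref{thm:general}}

We use a truncated Ramanujan expansion, as in \cite{HB1}. Let $M=(2h)^{2k}$, let $L$ be the product of the primes in $\cP$ up to $M$, and put
\[
f(n)=\sum_{\substack{r\mid L\\ r\le M}}\frac{\mu(r)}{\phi(r)}c_r(n),
\]
where $c_r$ is Ramanujan's sum.

\begin{lemma}\label{lem:truncate}
If $\cD\subseteq[0,h+1]$ is a set of at most $k$ integers, then $\Sing_\cP(\cD)\ll h^\ep$ and
\[
\frac1L\sum_{n\bmod L}\prod_{d\in\cD}f(n+d)=\Sing_\cP(\cD)+O(h^\ep M^{-1/2}).
\]
\end{lemma}

\begin{proof}
For $I\subseteq\cD$ put
\[
\sigma_p(I)=\frac1p\sum_{n\bmod p}\prod_{d\in I}\frac{-c_p(n+d)}{p-1}.
\]
Since $1-c_p(n)/(p-1)=(1-1/p)^{-1}1_{p\nmid n}$, the Euler factor of $\Sing(\cD)$ at $p$ is $\sum_I\sigma_p(I)$. We have $\sigma_p(\emptyset)=1$, and $|\sigma_p(I)|\le2/p$ for $I\ne\emptyset$. Let $\Delta$ be the product of the positive differences of elements of $\cD$. If $p\nmid\Delta$, then $\sigma_p(I)=(1-|I|)(p-1)^{-|I|}$, which is $O(p^{-2})$ for $I\neq\emptyset$.

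Expanding the Euler product writes $\Sing_\cP(\cD)$ as the sum of $\prod_p\sigma_p(\{d:p\mid r_d\})$ over tuples $(r_d)_{d\in\cD}$ of squarefree numbers composed of primes in $\cP$. By the Chinese remainder theorem, the average in the lemma is the part of this sum in which every $r_d\le M$. Both claims follow by Rankin's trick from
\[
\prod_p\Big(1+p^{1/2}\sum_{I\ne\emptyset}|\sigma_p(I)|\Big)\le\prod_{p\nmid\Delta}\big(1+O(p^{-3/2})\big)\prod_{p\mid\Delta}O(1)\ll h^\ep.\qedhere
\]
\end{proof}

Write $\den\alpha$ for the denominator of a rational number $\alpha$, and $e(y)=e^{2\pi iy}$.

\begin{lemma}\label{lem:coefficients}
For $1\le m\le k$ we have $f(n)^m=\sum_{\alpha\in L^{-1}\Z/\Z}b_m(\alpha)e(\alpha n)$, where $b_m(\alpha)=0$ unless $\den\alpha\le M^m$, and $b_m(\alpha)\ll h^\ep/\den\alpha$.
\end{lemma}

\begin{proof}
This is clear for $m=1$. Since $b_{m+1}=b_m*b_1$, it follows for all $m$ from the estimate
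\[
\sum_{\substack{\beta,\gamma\in L^{-1}\Z/\Z\\ \beta+\gamma=\alpha}}\frac1{\den\beta\,\den\gamma}
\le\prod_{p\mid\den\alpha}\frac3p\prod_{p\le M}\Big(1+\frac1p\Big),
\]
which is checked one prime at a time.
\end{proof}

Recall that the joint cumulant of random variables $Z_1,\dots,Z_s$ is
\[
\kappa(Z_1,\dots,Z_s)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{I\in\pi}\E\prod_{i\in I}Z_i,
\]
summed over the partitions of $[s]$. It is multilinear, and it vanishes if the variables fall into two nonempty independent groups. In particular, for $s\ge2$ it is unchanged by adding constants to the $Z_i$.

\begin{definition}
For a tuple $\alpha=(\alpha_1,\dots,\alpha_s)$ of nonzero elements of a field, let
\[
\cF(\alpha)=\Big\{I\subseteq[s]:\sum_{i\in I}\alpha_i=0\Big\}.
\]
We call $\alpha$ \emph{connected} if $[s]\in\cF(\alpha)$ and there is no nonempty proper subset $S\subset[s]$ such that $I\cap S\in\cF(\alpha)$ for every $I\in\cF(\alpha)$.
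\end{definition}

A zero sum with no vanishing nonempty proper subsum is connected. There are other examples, such as $(1,-1,1,-1)$.

\begin{lemma}\label{lem:connected}
Let $x$ be uniform on $\R/L\Z$, and let $\alpha_1,\dots,\alpha_s\in L^{-1}\Z$ be nonzero. Then $\kappa(e(\alpha_1x),\dots,e(\alpha_sx))$ is $O_s(1)$, and it vanishes unless $\alpha$ is connected.
\end{lemma}

\begin{proof}
The moment $\E\prod_{i\in I}e(\alpha_ix)$ is $1$ if $I\in\cF(\alpha)$ and $0$ otherwise. This gives the bound, and shows that every term of the cumulant vanishes if $[s]\notin\cF(\alpha)$. Suppose instead that a set $S$ as in the definition exists. Then $I\in\cF(\alpha)$ if and only if both $I\cap S$ and $I\setminus S$ lie in $\cF(\alpha)$. So none of these moments changes if we replace $x$ by an independent copy $x'$ in the variables with $i\notin S$. The cumulant therefore vanishes.
\end{proof}

The following count is proved in Section \ref{sec:fractions}.

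\begin{proposition}\label{prop:count}
Let $s\ge2$ and $B\ge1$, and fix integers $q_1,a_2,\dots,a_s$. There are $O_{s,\ep}(B^\ep)$ connected tuples $(a_1/q_1,\dots,a_s/q_s)$ of fractions in lowest terms with $1\le|a_i|,q_i\le B$ for all $i$.
\end{proposition}

\subsection{Bounding joint cumulants}

For $x\in\R/L\Z$ and $m\ge1$, put
\[
Z_m(x)=\sum_{n\in\Z}f(n)^mw(n-x)^m.
\]

\begin{lemma}\label{lem:joint}
If $x$ is uniform and $m_1+\dots+m_s=k$, then $\kappa(Z_{m_1},\dots,Z_{m_s})\ll h^{1+\ep}$.
\end{lemma}

\begin{proof}
The Fourier coefficient of $Z_m$ at $\alpha\in L^{-1}\Z$ is
\[
\widehat Z_m(\alpha)=b_m(\alpha)\int_\R w(y)^me(\alpha y)\,dy.
\]
Taking $\alpha=0$ settles the case $s=1$, so let $s\ge2$. The integral is $O(\min(h,1/|\alpha|))$ because $w^m$ has bounded variation. Put $B=M^k$. For a nonzero fraction $a/r$ in lowest terms, Lemma \ref{lem:coefficients} shows that $\widehat Z_m(a/r)$ vanishes unless $r\le B$, and that
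\[
\widehat Z_m(a/r)\ll h^\ep\min(h/r,\,1/|a|).
\]
Subtract the mean from each $Z_{m_i}$ and replace the result by its Fej\'er means, which converge in $L^s$. Multilinearity and Lemma \ref{lem:connected} give
\[
\kappa(Z_{m_1},\dots,Z_{m_s})\ll h^\ep\sum_{\substack{(a_i/q_i)\text{ connected}\\ q_i\le B}}\ \prod_{i=1}^s\min\Big(\frac h{q_i},\frac1{|a_i|}\Big).
\]
By symmetry we may assume that $|a_1|=\max_i|a_i|$. Let $j\ge0$ be least with $|a_1|\le2^jB$. Then the factor with $i=1$ is at most $2^{1-j}h/q_1$. By Proposition \ref{prop:count}, for small $\ep$ the sum is
\[
\ll h\sum_{j\ge0}2^{-j}(2^jB)^\ep\sum_{q_1\le B}\ \sum_{1\le|a_2|,\dots,|a_s|\le2^jB}\frac1{q_1|a_2\cdots a_s|}\ll hB^{2\ep}.
\]
Since $B=(2h)^{2k^2}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Consider the finite product $\Pi(x)=\prod_{n\in\Z}(1+zf(n)w(n-x))$, and write
\[
\E\,\Pi=\sum_{j\ge0}\widetilde S_j\frac{z^j}{j!},\qquad \log\E\,\Pi=\sum_{j\ge1}\widetilde F_j\frac{z^j}{j!}.
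\]
Splitting $x$ into its integer and fractional parts and applying Lemma \ref{lem:truncate}, we find that $S_j\ll h^{j+\ep}$ and $\widetilde S_j-S_j\ll h^{j+\ep}M^{-1/2}$ for $j\le k$. Now $F_k$ is a fixed linear combination of products $S_{j_1}\cdots S_{j_s}$ with $\sum j_i=k$. Hence
\[
\widetilde F_k-F_k\ll h^{k+\ep}M^{-1/2}\ll h^\ep.
\]

As formal power series in $z$, we have $\log\Pi=\sum_{m\ge1}(-1)^{m-1}z^mZ_m/m$ and $\log\E\,\Pi=\sum_{s\ge1}\kappa_s(\log\Pi)/s!$. So $\widetilde F_k$ is a fixed linear combination of the joint cumulants in Lemma \ref{lem:joint}, and $\widetilde F_k\ll h^{1+\ep}$.
\end{proof}

\section{Connected sums of fractions: Proof of Theorem \ref{thm:fractions}}\label{sec:fractions}

\begin{definition}
Let $\cV\subseteq\A^m_\Z$ be a closed subscheme and $\cV^\circ\subseteq\cV$ an open subscheme. The pair $(\cV,\cV^\circ)$ is \emph{rigid} if, for every algebraically closed field $\K$, every $y\in\cV(\K[u])$ with $y(0)\in\cV^\circ(\K)$ is constant.
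\end{definition}

Products of rigid pairs are rigid. The pair $(\Gm,\Gm)$ is rigid, where we regard $\Gm$ as the curve $y_1y_2=1$ in $\A^2$.

Let $\cF=\cF(\alpha)$ for some connected $s$-tuple $\alpha$. For $I\subseteq[s]$ put
\[
G_I(y)=\sum_{i\in I}\prod_{j\in I\setminus\{i\}}y_j=\Big(\prod_{j\in I}y_j\Big)\sum_{i\in I}\frac1{y_i}.
\]
Define $\cV_\cF\subseteq\A^s_\Z$ by $y_1=1$ and $G_I=0$ for $I\in\cF$. Let $\cV_\cF^\circ$ be the open part on which every $y_i\ne0$ and $G_I\ne0$ for $I\notin\cF$. Then
\[
y(\alpha)=(\alpha_1/\alpha_1,\ \alpha_1/\alpha_2,\ \dots,\ \alpha_1/\alpha_s)
\]
is a point of $\cV_\cF^\circ$.

\begin{lemma}\label{lem:rigid}
The pair $(\cV_\cF,\cV_\cF^\circ)$ is rigid.
\end{lemma}

\begin{proof}
Let $y\in\cV_\cF(\K[u])$ with $y(0)\in\cV_\cF^\circ(\K)$. Let $S$ be the set of $i$ for which $y_i$ is constant, so that $1\in S$. For $I\in\cF$ we have $\sum_{i\in I}1/y_i(u)=0$. Evaluating at $u=\infty$ removes the nonconstant terms and leaves $\sum_{i\in I\cap S}1/y_i(0)=0$. Since $y(0)\in\cV_\cF^\circ(\K)$, it follows that $I\cap S\in\cF$. Connectedness now forces $S=[s]$.
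\end{proof}

\begin{theorem}\label{thm:sparse}
Let $(\cV,\cV^\circ)$ be a rigid pair in $\A^m$, and let $N$ be an integer with $1\le N\le B$. Then, uniformly in $N$,
\[
\#\{y\in\cV^\circ(\Q):Ny\in\Z^m\cap[-B,B]^m\}\ll_{\cV,\cV^\circ,\ep}B^\ep.
\]
\end{theorem}

Before proving this, we derive the two counting results.

\begin{proof}[Proof of Proposition \ref{prop:count}]
There are $O_s(1)$ possibilities for $\cF$, so fix one. Put $N=q_1|a_2\cdots a_s|$. The coordinates of $Ny(\alpha)$ are nonzero integers of size at most $B^s$. By Lemma \ref{lem:rigid} and Theorem \ref{thm:sparse}, there are $O(B^\ep)$ possibilities for $y=y(\alpha)$. Since $a_1$ divides $Ny_2=\pm a_1q_2a_3\cdots a_s$, each $y$ allows $O(B^\ep)$ values of $a_1$. Finally, $y$ and $\alpha_1$ determine $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fractions}]
A non-degenerate solution with sum $0$ is connected. Summing Proposition \ref{prop:count} over $q_1,a_2,\dots,a_k$ shows that there are $O(n^{k-1}Q^{1+\ep})$ of these. If the sum is an integer $b\ne0$, then $(-b/1,a_1/q_1,\dots,a_k/q_k)$ is a zero sum with no vanishing nonempty proper subsum. Its first denominator is $1$. Proposition \ref{prop:count} with $s=k+1$ and $B=kQ$ therefore gives $O(n^kQ^\ep)$ such solutions, which suffices because $n\le Q$.
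\end{proof}

\subsection{Preparing for the proof of Theorem \ref{thm:sparse}}

Fix a rigid pair $(\cV,\cV^\circ)$ in $\A^m$. For a divisor $G$ on a curve, let $L(G)$ be the space of rational functions with poles bounded by $G$.

\begin{lemma}\label{lem:finite}
Let $C$ be a smooth projective curve over an algebraically closed field $\K$. Let $G$ be an effective divisor on $C$, let $c$ be a point outside its support, and let $y_*\in\cV^\circ(\K)$. Then only finitely many $y\in L(G)^m$ satisfy the equations of $\cV$ and $y(c)=y_*$.
\end{lemma}

\begin{proof}
The solutions form a closed subset of the affine space $L(G)^m$. Suppose that it contains an irreducible curve $\Gamma$. Some linear coordinate is nonconstant on $\Gamma$, and so has a pole at some place of $\K(\Gamma)$. Extend this place to a valuation $v$ on an algebraic closure of $\K(\Gamma)$. Its value group is $\Q$ and its residue field is $\K$.

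Let $u$ be a local parameter at $c$, and expand the generic point of $\Gamma$ as $y_j(u)=\sum_{n\ge0}y_{jn}u^n$ with $y_{jn}\in\K(\Gamma)$. These series satisfy the equations of $\cV$, and $y(0)=y_*$. The $y_{jn}$ are restrictions of linear forms which span the finite-dimensional dual of $L(G)^m$. Hence the numbers $v(y_{jn})$ are bounded below, and at least one of them, necessarily with $n\ge1$, is negative. Therefore
\[
\rho=\max_{j,\ n\ge1}\frac{-v(y_{jn})}n
\]
exists and is positive. Choose $\lambda$ with $v(\lambda)=\rho$. The coefficients of $y(\lambda u)$ have nonnegative valuations tending to infinity, and some coefficient with $n\ge1$ has valuation $0$. Reducing them to $\K$ gives a nonconstant element of $\cV(\K[u])$ with value $y_*$ at $0$. This contradicts rigidity.
\end{proof}

\begin{lemma}\label{lem:psef}
Let $W$ be a closed integral subvariety of $\cV_{\mathbb C}$ of positive dimension which meets $\cV^\circ$, and let $\overline W\subseteq\mathbb P^m$ be its closure. Let $\varphi:X\to\overline W$ be a birational morphism with $X$ smooth and projective, and let $D$ be the reduced preimage of the hyperplane at infinity. Then $K_X+D$ is pseudo-effective.
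\end{lemma}

\begin{proof}
Choose a dense open set $O\subseteq X\setminus D$ on which $\varphi$ is an immersion into $\cV^\circ$. Choose $b$ such that the coordinates of $\varphi$ have poles bounded by $bD$. By \cite[Theorem 0.2]{BDPP}, a divisor which is not pseudo-effective has negative degree on a covering family of curves. So if the lemma fails, there are a smooth projective curve $C$, of genus $g$ say, a morphism $\psi:C\to X$ and a point $c\in C$ with
\[
\psi(c)\in O,\qquad \deg\psi^*(K_X+D)<0.
\]
Spread these data out over a finitely generated ring and specialize to $\overline\F_p$ for some $p$. After composing $\psi$ with a power of Frobenius, which does not change the genus, we may assume that $-\deg\psi^*(K_X+D)>g\dim X$.

The scheme $\Hom(C,X)$ has dimension at least $-\deg\psi^*K_X+(1-g)\dim X$ at $\psi$, by \cite[Theorem II.1.2]{Ko}. Put $G=\psi^*D$. On the connected component containing $\psi$, impose the conditions that $\psi'(c)=\psi(c)$ and that $\psi'$ maps the finite scheme $G$ into $D$. Locally these are $\dim X+\deg G$ equations. The remaining dimension at $\psi$ is thus at least
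\[
-\deg\psi^*(K_X+D)-g\dim X>0,
\]
so infinitely many $\psi'$ satisfy the conditions.

For each of them, $\psi'^*D$ is an effective divisor which contains $G$ and has the same degree, so it equals $G$. Thus $\varphi\circ\psi'$ lies in $L(bG)^m$, satisfies the equations of $\cV$, and takes the value $\varphi(\psi(c))$ at $c$. Distinct $\psi'$ give distinct $\varphi\circ\psi'$, because $\varphi$ is an immersion on $O$. This contradicts Lemma \ref{lem:finite}.
\end{proof}

\subsection{Points with a given denominator}

We now prove Theorem \ref{thm:sparse}. If there were many points, then many of them would be congruent modulo a large prime. An $n$-tuple of such points would be too close to a diagonal for \eqref{eq:vojta} to hold.

Suppose that the theorem fails. Then there are $\eta_0>0$ and sequences $B_\nu\to\infty$ and $N_\nu\le B_\nu$ such that the corresponding sets $A_\nu$ satisfy $|A_\nu|\ge B_\nu^{\eta_0}$. Fix a nonprincipal ultrafilter on the indices, and say that a property holds for \emph{most} $\nu$ if it holds on a member of the ultrafilter. Let $K$ be the field of sequences of rationals of logarithmic height $O(\log B_\nu)$, two sequences being identified if they agree for most $\nu$.

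\medskip\noindent\emph{Step 1: a minimal subvariety.}
A \emph{family} is a sequence $A'=(A'_\nu)$ with $A'_\nu\subseteq A_\nu$. It is \emph{large} if there is $\eta>0$ such that $|A'_\nu|\ge B_\nu^\eta$ for most $\nu$. Let $[A']\subseteq K^m$ be the set of points represented by sequences lying in $A'_\nu$ for most $\nu$. A closed set $Y\subseteq\cV_K$ defines a family $A\cap Y$, obtained by choosing representatives for the coefficients of its equations. Two choices give the same sets for most $\nu$.

Choose a minimal closed $Y\subseteq\cV_K$ for which $A\cap Y$ is large, with its reduced structure. If a union of two families is large then one of them is, so $Y$ is irreducible. If $[A']$ lies in a closed set $Y'$, then $A'_\nu\subseteq(A\cap Y')_\nu$ for most $\nu$. Minimality therefore shows that
\begin{equation}\label{eq:dense}
\text{$[A']$ is Zariski dense in $Y$ for every large subfamily $A'$ of $A\cap Y$.}
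\end{equation}
In particular $Y(K)$ is dense, so $Y$ is geometrically integral. It has more than one $K$-point, so $\dim Y\ge1$.

\medskip\noindent\emph{Step 2: spreading out.}
Choose $t_1,\dots,t_r\in K^\times$ such that $Y$ is defined over the subring $\Q[t_1^{\pm1},\dots,t_r^{\pm1}]$ of $K$, and let $T$ be the spectrum of this ring. Then $T$ is a closed integral subvariety of $\Gm^r\subseteq\A^{2r}$. It has a tautological point $\tau\in T(K)$, which lies over the generic point and is represented by points $\tau_\nu\in T(\Q)$. There is a closed subscheme $\cY\subseteq\cV\times T$ whose fiber at $\tau$ is $Y$.

After inverting one more element, we may assume that $T$ is smooth and that $\cY$ is flat over $T$. Since the generic fiber is geometrically integral, every fibered power of $\cY$ over $T$ is integral. Choose a polynomial $\Phi(y,t)$ with integer coefficients, not identically zero on $\cY$, such that the part of $\cY$ where $\Phi\ne0$ is smooth over $T$ and contained in $\cV^\circ\times T$.

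\medskip\noindent\emph{Step 3: a congruence.}
The polynomial $\Phi(\cdot,\tau)$ does not vanish identically on $Y$. By minimality, discarding the points with $\Phi(y,\tau_\nu)=0$ from $A\cap Y$ leaves a large family, with at least $B_\nu^\eta$ points for most $\nu$, say.

Call a prime \emph{bad} for a remaining point $y$ if it divides $N_\nu$, a denominator of a coordinate of $\tau_\nu$, or the numerator of $\Phi(y,\tau_\nu)$. Each point has $O(\log B_\nu)$ bad primes. By averaging, for most $\nu$ there is a prime $\ell_\nu$ with
\[
B_\nu^{\eta/(2m)}\le\ell_\nu\le2B_\nu^{\eta/(2m)}
\]
which is bad for at most half of the points. The other points occupy at most $\ell_\nu^m\ll B_\nu^{\eta/2}$ classes modulo $\ell_\nu$. Keeping the most popular class, we obtain a large family $A'$ such that the points of $A'_\nu$ are all congruent modulo $\ell_\nu$, and $\ell_\nu$ is bad for none of them.

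The coordinates of $\tau_\nu$ and of all the points of $A'_\nu$ have a common denominator at most $B_\nu^\Theta$, for some constant $\Theta$. Now fix an integer $n\ge3$ with
\begin{equation}\label{eq:n}
(n-2)\frac\eta{2m}>\Theta+1.
\end{equation}

\medskip\noindent\emph{Step 4: the height inequality.}
Let $W\subseteq\cV^n\times\Gm^r$ be the $n$th fibered power of $\cY$ over $T$, with coordinates $(y^{(1)},\dots,y^{(n)},t)$. Let $U\subseteq W$ be the open set where $\Phi(y^{(i)},t)\ne0$ for all $i$. It is smooth and has rational points, so $W$ is geometrically integral. The diagonal $\Delta\subset U$, given by $y^{(1)}=\dots=y^{(n)}$, is smooth of codimension $(n-1)\dim Y\ge n-1$.

Choose a resolution $X_0\to\overline W$ over $\Q$ which is an isomorphism over $U$, and for which the reduced preimage $D_0$ of the hyperplane at infinity has simple normal crossings. The pair $(\cV^n\times\Gm^r,(\cV^\circ)^n\times\Gm^r)$ is rigid, so $K_{X_0}+D_0$ is pseudo-effective by Lemma \ref{lem:psef}.

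Next choose a birational morphism $\sigma:X\to X_0$, with $X$ smooth and projective, which over $U$ is the blow-up of $\Delta$, and for which $D=(\sigma^{-1}D_0)_{\rm red}$ has simple normal crossings. Let $E$ be the closure of the exceptional divisor over $\Delta$. Logarithmic forms pull back to logarithmic forms, so $K_X+D-\sigma^*(K_{X_0}+D_0)$ is effective. Its coefficient along $E$ is $\operatorname{codim}\Delta-1\ge n-2$. Hence
\[
K_X+D-(n-2)E\quad\text{is pseudo-effective.}
\]

Fix an ample divisor $H$ on $X$ and a rational $\delta>0$. Then $K_X+D-(n-2)E+\delta H$ is big, so some multiple of it is effective, and its height is bounded below outside a proper closed set. Together with \eqref{eq:vojta}, this gives
\begin{equation}\label{eq:repel}
(n-2)\hgt_E(x)\le N_D(x)+2\delta\hgt_H(x)+O(1)
\end{equation}
for $x\in(U\setminus\Delta)(\Q)$ outside a proper closed set $Z_\delta\subset W$. Here we identify $U\setminus\Delta$ with its preimage in $X$.

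\medskip\noindent\emph{Step 5: the contradiction.}
By \eqref{eq:dense}, $[A']^n$ is dense in $Y^n$. The map $Y^n\to W$ is dominant because $\tau$ is generic. We can therefore choose $y^{(1)},\dots,y^{(n)}\in[A']$ such that $(y^{(1)},\dots,y^{(n)},\tau)$ avoids $\Delta\cup Z_\delta$. For most $\nu$, the rational point $x_\nu=(y_\nu^{(1)},\dots,y_\nu^{(n)},\tau_\nu)$ lies in $U$ and avoids $\Delta\cup Z_\delta$, so it satisfies \eqref{eq:repel}. We estimate the three terms.

The identification of $U\setminus\Delta$ with an open subset of $X$ is given by fixed rational functions. Hence $\hgt_H(x_\nu)\le\Theta'\log B_\nu$, with $\Theta'$ independent of $\delta$.

The divisor $D$ is at most the pullback of the hyperplane at infinity. So $N_D(x_\nu)$ is at most the logarithm of the common denominator of the coordinates of $x_\nu$, up to $O(1)$. That is, $N_D(x_\nu)\le\Theta\log B_\nu+O(1)$.

Finally, the coordinate ring of $U$ is generated by the coordinates and the functions $1/\Phi(y^{(i)},t)$, all of which are $\ell_\nu$-integral at $x_\nu$. Over $U$, the ideal of $E$ is generated by the coordinates of the differences $y^{(i)}-y^{(1)}$, all of which are divisible by $\ell_\nu$ at $x_\nu$. These descriptions remain valid on integral models away from finitely many primes, so $\lambda_{E,\ell_\nu}(x_\nu)\ge\log\ell_\nu$ for most $\nu$. As $E$ is effective and $x_\nu\notin E$, we get $\hgt_E(x_\nu)\ge\log\ell_\nu-O(1)$.

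Substituting into \eqref{eq:repel} and dividing by $\log B_\nu\to\infty$ gives $(n-2)\eta/(2m)\le\Theta+2\delta\Theta'$. For small $\delta$ this contradicts \eqref{eq:n}, and Theorem \ref{thm:sparse} is proved.\qed

\section{Primes in progressions: Proof of Theorem \ref{thm:AP}}\label{sec:AP}

Put $\cL=\log x$, and call a quantity \emph{negligible} if it is $O_B(\cL^{-B})$ for every $B$. Let $z=\exp(\cL^{1/10})$ and $P=\prod_{p<z}p$, and put $\Lambda^\sharp(n)=\frac P{\phi(P)}1_{(n,P)=1}$. We use Leng's theorem \cite[Theorem 6]{Le} that, for each fixed $s$, the normalized Gowers norm $\|\Lambda-\Lambda^\sharp\|_{U^s[x]}$ is negligible. Kravitz, Woo and Xu \cite{KWX} have used such estimates to study moments of prime values of random polynomials.

Let $\omega(y)=1/\log y$ for $\sqrt x<y\le x$, and $\omega(y)=0$ otherwise. Let $g_0$ be the indicator function of the primes up to $x$, and let $g_1=\Lambda^\sharp\omega$. Both are bounded, and we regard them as functions on $\Z/\ell\Z$ for a prime $\ell\in(4x,8x]$.

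For each $s\ge2$, the norm $\|g_0-g_1\|_{U^s(\Z/\ell\Z)}$ is negligible. Indeed, $g_0-\Lambda\omega$ is bounded and supported on $O(\sqrt x)$ points. The weight $\omega$ is an integral of indicator functions of subintervals of $[1,x]$, with bounded total mass. Restricting to an interval increases a $U^s$ norm by a factor $O(\cL)$, as one sees by expanding its indicator function in additive characters.

Let $2\le j\le k$. A class containing two primes is reduced, so the $j$th factorial moment of $\pi(x;q,a)$ is
\begin{equation}\label{eq:factorial}
\frac1{\phi(q)}\sum_{\mathbf d}\sum_n\prod_{i=1}^jg_0(n+d_iq),
\end{equation}
where $\mathbf d$ runs over the $j$-tuples of distinct integers with $d_1=0$ and $|d_i|\le2x/Q$. There are $\cL^{O(1)}$ such tuples. Since $\ell>4x$, the inner sum is the same over $\Z$ and over $\Z/\ell\Z$.

Replace $g_0$ by $g_1$ one factor at a time. Each step creates an error $\mathcal E(q)=\sum_n\prod_if_i(n+d_iq)$, where the $f_i$ are bounded and one of them is $g_0-g_1$. We have
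\[
\sum_{q\le Q}\mathcal E(q)^2\le\sum_{q,n,n'\bmod\ell}\ \prod_{i=1}^jf_i(n+d_iq)f_i(n'+d_iq)\ll x^3\|g_0-g_1\|_{U^{2j-1}(\Z/\ell\Z)}.
\]
The last step is the generalized von Neumann inequality \cite[Theorem 2.3]{GW}, which applies because the $2j$ linear forms are pairwise linearly independent. So for any fixed $B$, after discarding $O(Q\cL^{-A})$ moduli, we may replace $g_0$ by $g_1$ in \eqref{eq:factorial} with an error $O(\cL^{-B})$.

By the fundamental lemma of the sieve, with level $x^{1/2}$, and partial summation,
\[
\sum_n\prod_{i=1}^jg_1(n+d_iq)=\prod_{p<z}\beta_p\int_\R\prod_{i=1}^j\omega(y+d_iq)\,dy+O_B(x\cL^{-B})
\]
for every $B$. Here $\beta_p=(1-1/p)^{1-j}$ if $p\mid q$, and otherwise $\beta_p$ is the Euler factor of $\Sing(\{d_1,\dots,d_j\})$. Since $\prod_{p\ge z}\beta_p=1+O(\cL/z)$, we may extend the product to all primes.

Now put
\[
\cP=\{p:p\nmid q\},\qquad h=\frac xq,\qquad w(y)=\cL\,\omega(qy),\qquad\theta=\frac q{\phi(q)\cL}.
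\]
The function $w$ is supported in $[0,h]$ and has total variation $4$. By the translation invariance of $\Sing_\cP$, we have shown that \eqref{eq:factorial} equals $\theta^jS_j+O(\cL^{-B})$. The same formula for the first moment follows from the prime number theorem. Taking $B$ large and using \eqref{eq:poisson}, we conclude that
\[
\kappa_k\big(\pi(x;q,a)\big)=\theta S_1+O(\theta^2h^{1+\ep}).
\]
Finally, $\theta S_1=(\li(x)+O(\sqrt x))/\phi(q)\asymp\theta h$, while $\theta\ll(\log\cL)/\cL$ and $h\le2\cL^A$. The theorem follows on adjusting $\ep$.\qed

\section{Function field analogues: Proof of Theorem \ref{thm:ff}}\label{sec:ff}

Over $\F_q[t]$ a solution is itself a curve, so Lemma \ref{lem:finite} applies directly and Vojta's inequality is not needed. In this section $c$ denotes a constant depending only on $k$, which may change from line to line. We write $|a|=q^{\deg a}$, and denominators are monic.

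\begin{proposition}\label{prop:ffcount}
Let $2\le s\le k$ and $b\ge1$, and fix monic polynomials $r_1,e_2,\dots,e_s$. Consider the connected tuples $(a_1/r_1,\dots,a_s/r_s)$ of fractions in lowest terms in which all numerators and denominators have degree at most $b$, and $a_i\in\F_q^\times e_i$ for $i\ge2$. There are at most $c^bq^{s-1}$ of them.
\end{proposition}

\begin{proof}
Put $J=2^{s+1}sb$. Let $\F$ be the smallest extension of $\F_q$ with more than $J$ elements, so that $|\F|\le qJ$, and fix $J+1$ elements of $\F$. Given a tuple $\alpha$, the denominators $r_i$ and the numerators of the nonzero subsums have at most $J$ roots in all. So one of our fixed elements, $t_0$ say, is not a root of any of them. Then $\alpha(t_0)\in\F^s$ has the same family $\cF$ of zero subsums as $\alpha$. Since its entries add up to zero, there are at most $c^bq^{s-1}$ possibilities for $(\cF,t_0,\alpha(t_0))$. Fix one.

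Put $N=r_1e_2\cdots e_s$, so that $N(t_0)\ne0$. The coordinates of $Ny(\alpha)$ are polynomials of degree at most $sb$. Consider all tuples $P\in\overline\F_q[t]^s$ of degree at most $sb$ for which $P/N$ satisfies the equations of $\cV_\cF$ and takes the value $y(\alpha(t_0))$ at $t_0$. By Lemmas \ref{lem:rigid} and \ref{lem:finite}, with $C=\mathbb P^1$, there are finitely many. They are defined by equations of degree at most $s$ in $s(sb+1)$ unknown coefficients. By B\'ezout's inequality there are at most $s^{s(sb+1)}$ of them.

Given $P$, the numerator $a_1$ divides $P_2$, which has at most $2^{sb}$ monic divisors. The scalar factor of $a_1$ is determined by $\alpha_1(t_0)$. Since $P$ and $a_1$ determine $\alpha$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ff}]
We follow Section \ref{sec:cumulants}, keeping every estimate uniform in $q$. Let $H=q^h$ and $M=H^{2k}$, and let $L$ be the product of the monic irreducibles of norm at most $M$. Define $f$ as before, summing over monic $r\mid L$ with $|r|\le M$. Let $S_j$ be the sum of the singular series over $j$-tuples of distinct polynomials of degree less than $h$, and define $F_k$ from the $S_j$ as before.

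The sum of $|p|^{-3/2}$ over the monic irreducibles $p$ is bounded uniformly in $q$, and the product of the differences of the shifts has at most $k^2h$ irreducible factors. So Lemma \ref{lem:truncate} holds with $c^h$ in place of $h^\ep$. The same is true of Lemma \ref{lem:coefficients}, because $|r|/\phi(r)\le2^{\deg r}$, because $r$ has at most $\deg r$ irreducible factors, and because $\prod_{|p|\le M}(1+1/|p|)\le e^{2kh}$.

For $x$ uniform modulo $L$, put $Z_m(x)=\sum_{\deg d<h}f(x+d)^m$. As in the proof of Theorem \ref{thm:general}, $F_k$ is a fixed linear combination of the joint cumulants $\kappa(Z_{m_1},\dots,Z_{m_s})$ with $\sum m_i=k$, up to an error of at most $c^hH^kM^{-1/2}=c^h$.

The frequencies are now fractions $\alpha=a/r$ with $\deg a<\deg r$. A sum of such fractions is a polynomial only if it is zero, so Lemma \ref{lem:connected} holds as before. The character sum $\sum_{\deg d<h}e(\alpha d)$ equals $H$ if $|\alpha|<1/H$ and vanishes otherwise (see \cite[\S3]{Ku}). Thus $|\E Z_k|\le c^hH$. For $a\ne0$, the coefficient $\widehat Z_m(a/r)$ vanishes unless $\deg r\le b:=2k^2h$ and $H/|r|\le1/(q|a|)$, and so
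\[
|\widehat Z_m(a/r)|\le c^h\min\Big(\frac H{|r|},\frac1{q|a|}\Big).
\]
For $s\ge2$, Proposition \ref{prop:ffcount} now gives
\[
|\kappa(Z_{m_1},\dots,Z_{m_s})|\le c^h\sum_{\substack{r_1,e_2,\dots,e_s\text{ monic}\\ \text{of degree}\le b}}q^{s-1}\,\frac H{|r_1|}\prod_{i=2}^s\frac1{q|e_i|}=c^h(b+1)^sH.
\]
Hence $|F_k|\le c^hH$. The theorem follows from \eqref{eq:CF}, with $H$ in place of $h$.
\end{proof}

\section{Open problems}\label{sec:open}

Our method loses a factor $h^\ep$ and gives no asymptotic formula for $C_k(h)$ when $k\ge4$.

\begin{question}
Is $C_k(h)\ll h(\log h)^{O_k(1)}$? If so, what is the correct power of $\log h$?
\end{question}

The cases $k=2$ and $k=3$ suggest the power $k-1$, but the following heuristic, which we have not made rigorous, casts doubt on this. The zero sums of four fractions whose product is a square come from a double cover of Cayley's cubic by a del Pezzo surface of degree six. Most primes divide an even number of their denominators, so the M\"obius signs do not cancel. These solutions alone appear to contribute about $h(\log h)^4$ to $C_4(h)$.

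\begin{question}
Can Proposition \ref{prop:count} be proved effectively, or without Vojta's inequality? Does the bound $C_k(q^h)\ll(q^h)^{1+\ep}$ hold for every fixed $q$?
\end{question}

Finally, Theorem \ref{thm:HL} only reaches intervals of length up to a small power of $N$. It would be interesting to know the true size of the higher cumulants of primes in longer intervals, where the errors in the Hardy--Littlewood conjectures can no longer be ignored.

\end{document}
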